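\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\MM{\mathfrak M}\def\Y{\tilde Y}
\def\Db{\mathrm{D}^{\mathrm{b}}}\def\Hal{H^*_{\mathrm{alg}}}
\def\lHom{\mathop{\mathcal Hom}\nolimits}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Sym}{Sym}
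\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Projectivity on an Enriques surface]{A Short Proof of Projectivity and $K$-triviality for Bridgeland Moduli Spaces on an Enriques Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove directly that every Bridgeland moduli space on an Enriques surface is projective. The argument applies the Positivity Lemma of Bayer and Macr\`i to families built from a single test object. It uses no other moduli space, no wall-crossing and no mass estimates. For an unnodal surface and a generic stability condition we then show that the moduli space is normal with torsion canonical class, apart from three types of Mukai vectors for which this is false. This gives Nuer's theorem in every case in which it holds.
\end{abstract}

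\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Moduli spaces of Gieseker-semistable sheaves are GIT quotients, so they come with an ample line bundle. For Bridgeland-semistable objects, general theory provides only a proper algebraic space \cite{AHLH} and a nef class $\ell$ on it \cite{BM}. The main theorem of \cite{Nue} asserts that, on an unnodal Enriques surface and for a generic stability condition, this space is a normal $K$-trivial projective variety.

We know of four proofs of projectivity that apply here. Nuer \cite{Nue} maps the moduli space finitely to one on the K3 cover. He then invokes \cite[Theorem 1.3]{BM}, which rests on a Fourier-Mukai reduction to moduli of twisted sheaves. Yoshioka \cite{YosB} makes a reduction to sheaves on the Enriques surface itself. Two recent proofs work in all dimensions. Mizuno and Yoshida \cite{MY} start from a finite length heart on $\mathbb P^n$ and carry ampleness across walls and along a projective embedding. Nuer, Tajakka and Tirabassi \cite{NTT} bound a Seshadri constant of $\ell$ from below. For this they need a linear bound on $\dim\Hom$ in terms of mass, and an estimate for the mass of the transform of a very general line bundle on a curve.

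We show that on an Enriques surface these inputs can be replaced by Serre duality and a degree count on a curve.

\subsection{Summary of main results}

Let $\pi\colon\Y\to Y$ be the K3 cover of an Enriques surface.

\begin{Thm}\label{main}
Let $\sigma\in\Stab^\dagger(Y)$, and let $v=mv_0\in\Hal(Y,\Z)$ with $v_0$ primitive and $m\geq1$.
\begin{enumerate}
\item The coarse moduli space $M_\sigma(v)$ of $\sigma$-semistable objects exists as a projective scheme.
\item If $Y$ is unnodal and $\sigma$ is generic with respect to $v$, then $M_\sigma(v)$ is a normal variety with torsion canonical class, unless one of the following holds:
\begin{enumerate}
\item[\textup{(E1)}] $v_0^2=1$ and $m=2$;
\item[\textup{(E2)}] $v_0^2=0$, $\pi^*v_0$ is primitive, and $m\geq2$;
\item[\textup{(E3)}] $v_0^2=0$, $\pi^*v_0$ is primitive, $m=1$, and $v=\pi_*w$ for some $w\in\Hal(\Y,\Z)$ with $w^2=-2$.
\end{enumerate}
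\end{enumerate}
\end{Thm}

Theorem 1.1 of \cite{Nue} is stated without exceptions, although Corollary 8.4 there, where $K$-triviality is proved, assumes $v_0^2>0$ and excludes (E1). The exceptions are necessary: we check in Section \ref{sec:exc} that the conclusion fails in all three. For (E1) this is known \cite[Appendix]{NY}. Type (E3) does not occur if $\Y$ has Picard number $10$.

The idea for (a) is to regard $\Im Z$ as a rank on the heart, normalized so that the objects of class $v$ are torsion. A stable such object $E$ then resembles a point, and a torsion-free object $G$ of least rank mapping onto $E$ resembles an ideal sheaf. Removing a point from $G$, or adding one, leaves it semistable simply because its rank is minimal. The Positivity Lemma therefore applies to families of these modifications, and this bounds the multiplicity at $E$ of any curve in terms of its $\ell$-degree.

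This step, Lemma \ref{test} and the proof of Proposition \ref{key}, is the new part. The reduction of ampleness to a multiplicity bound, and the use of $\Ext^1(E,-)$ to detect multiplicity, are as in \cite{NTT}. The pencil argument in Lemma \ref{pos} is a variant of \cite[Lemma 2.2]{MY}. Forcing stability by minimality of $\Im Z$ is a familiar device, see for instance \cite{AB}. Part (b) is a condensed form of the dimension counts in \cite{Kim,Yam,Nue,YosA}, together with Mukai's argument for isotropic vectors as in \cite[Section 7]{BM}. No result of \cite{Nue,YosB,MY,NTT} is used in the proof of Theorem \ref{main}, nor is the projectivity of any moduli space on $\Y$.

\subsection{Outline of the paper}

Section \ref{sec:review} states the foundational results we use. We prove the Positivity Lemma in Section \ref{sec:pos}, part (a) of the theorem in Section \ref{sec:proj}, and part (b) in Section \ref{sec:sing}. Section \ref{sec:exc} treats the exceptions.

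\subsection*{Notation and Convention}

We work over $\C$, and all functors are derived. Varieties may be empty or disconnected. We write $\omega=\omega_Y$, and $\iota$ for the covering involution. The surface $Y$ is \emph{unnodal} if it has no curve of negative self-intersection. The letter $C$ denotes a smooth connected projective curve, and $p,q$ are the projections from $C\times Y$ to $C$ and $Y$. The fibres of $\cF\in\Db(C\times Y)$ are denoted by $\cF_c$, and we write $\cF\otimes L$ for $\cF\otimes p^*L$.

\section{Review: Stability conditions and moduli spaces}\label{sec:review}

\subsection*{The algebraic Mukai lattice}

The Mukai vectors on $Y$ form the unimodular lattice
\[
\Hal(Y,\Z)=\{(r,c,\tfrac s2): r,s\in\Z,\ r\equiv s \bmod 2,\ c\in\Num(Y)\},\qquad (r,c,\tfrac s2)^2=c^2-rs,
\]
and $(v(E),v(F))=-\chi(E,F)$. Here $\Num(Y)$ is the sum of a hyperbolic plane and $E_8(-1)$. We have $\pi^*(r,c,\frac s2)=(r,\pi^*c,s)$, $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+\iota^*$. In particular, the pull-back of a primitive vector is primitive or twice a primitive vector.

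\subsection*{Stability conditions}

By definition \cite{MMS}, each $\sigma=(Z,\cP)\in\Stab^\dagger(Y)$ is induced by an $\iota^*$-invariant $\sigma'=(Z',\cP')\in\Stab^\dagger(\Y)$. This means that $Z=Z'\circ\pi^*$, and that $E\in\cP(\phi)$ if and only if $\pi^*E\in\cP'(\phi)$. Hence $\pi_*$ and $-\otimes\omega$ preserve semistability and phases. Also $\Im Z\neq0$, because $\Im Z'\neq0$ by \cite{Bri08}.

We use the following consequences of the support property. Every small perturbation of $Z$ lifts to a perturbation of $\sigma$, which changes phases by a uniformly small amount \cite{Bri07}. Stability of a fixed object is an open condition on $\sigma$ \cite[Section 7]{BS}. Finally, if there are semistable objects of class $v$, then without changing them or their stability we may arrange that they have phase $1$ and that $Z$ takes values in $\Q+i\Q$ \cite[Section 2]{BM}. \emph{We assume this from now on.}

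Put $\cA=\cP(0,1]$. Then $\cP(1)=\{E\in\cA:\Im Z(E)=0\}$ has finite length, and its stable objects are simple in $\cA$. The category $\cP(0,1)$ consists of the objects of $\cA$ with no nonzero subobject in $\cP(1)$. By Serre duality,
\begin{equation}\label{amp}
\Ext^k(G,E)=0\quad\text{for all } G\in\cP(0,1),\ E\in\cP(1),\ k\neq0,1.
\end{equation}
If $\sigma$ is \emph{generic} with respect to $v=mv_0$, then every stable factor of a semistable object of class $v$ has class in $\Z v_0$. This is the only use we make of genericity.

\subsection*{Moduli stacks}

Let $\MM(v)$ be the stack of objects of $\cP(1)$ of class $v$.

\begin{Thm}[Toda; Alper, Halpern-Leistner, Heinloth]\label{gms}
The stack $\MM(v)$ is algebraic of finite type. It has a good moduli space $M(v)=M_\sigma(v)$, which is a proper algebraic space whose points are the $S$-equivalence classes. The stable locus $\MM^s(v)$ is a $\mathbb G_m$-gerbe over an open subspace $M^s(v)$.
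\end{Thm}

By \cite[Section 7]{AHLH} (see also \cite[Theorem 21.24]{BLM}), this follows from openness of semistability, generic flatness of the heart, and boundedness. These hold on $\Y$ by \cite{Tod} (see also \cite[Proposition 4.12]{PT}). The first two can be tested after applying $\pi^*$. Boundedness descends because $E$ is a summand of $\pi_*\pi^*E$, and the summands of a bounded family are parametrized by a finite type scheme of idempotents.

We need three general facts about good moduli spaces. A line bundle on $\MM(v)$ descends to $M(v)$ if the stabilizers of closed points act trivially on its fibres \cite[Theorem 10.3]{Alp}. If $\MM(v)$ is normal, so is $M(v)$ \cite[Theorem 4.16]{Alp}. Any morphism $C\to M(v)$ lifts to $\MM(v)$ after a finite cover of $C$ \cite[Theorem 1.1]{BES}.

The next result is used only for isotropic vectors and in Section \ref{sec:exc}.

\begin{Thm}[{\cite[Theorem 6.8]{BM}, \cite{Ina}}]\label{K3}
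Every primitive $w\in\Hal(\Y,\Z)$ with $w^2\geq-2$ is the class of a $\sigma'$-semistable object. If such an object has only scalar endomorphisms, its deformation space is smooth of dimension $w^2+2$.
\end{Thm}

\section{The Positivity Lemma}\label{sec:pos}

For $\cF\in\Db(C\times Y)$ put $a(\cF)=v(q_*\cF)+(g(C)-1)\,v(\cF_c)$. By Riemann-Roch on $C$, this class is characterized by
\begin{equation}\label{a}
\chi(G,a(\cF))=\deg p_*\lHom(q^*G,\cF)\quad\text{for all }G\in\Db(Y).
\end{equation}
So $a$ is additive in triangles, vanishes on constant families $q^*G$, and is multiplied by $n$ under a cover of $C$ of degree $n$. Moreover $a(\cF\otimes L)=a(\cF)+(\deg L)\,v(\cF_c)$.

We need a form of \cite[Lemma 3.3]{BM} that allows unstable fibres. It holds for any stability condition, rational or not.

\begin{Lem}\label{pos}
Suppose that all fibres of $\cF$ lie in $\cP(\theta-1,\theta+1)$, and that one fibre $\cF_o$ is semistable of phase $\theta$. Then $\Im\bigl(Z(a(\cF))\,\overline{Z(\cF_o)}\bigr)\leq0$.
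\end{Lem}

\begin{proof}
Rotate $\sigma$ so that $\theta=1$. We must show that $\Im Z(a(\cF))\geq0$. The class of $P_n=q_*(\cF\otimes\cO_C(no))$ differs from $a(\cF)$ by a multiple of $v(\cF_o)$, so it suffices to show that $P_n\in\cA$ for $n\gg0$.

Let $H^j$ denote cohomology with respect to $\cA$. The cone of $P_n\to P_{n+1}$ is $\cF_o$. Hence $H^j(P_n)\to H^j(P_{n+1})$ is an isomorphism for $j\neq0,1$, and for $j=1$ it is surjective with kernel in $\cP(1)$. The largest subobject of $H^1(P_0)$ in $\cP(1)$ has finite length, so these surjections are isomorphisms for $n\gg0$.

Fix such an $n$, an index $j\neq0$, and $k$ with $h^0(\cO_C(ko))\geq2$. Any nonzero section $s$ of $\cO_C(ko)$ gives a map $P_n\to P_{n+k}$. Its cone is an iterated extension of fibres, so has cohomology only in degrees $-1$ and $0$. Thus $H^j(s)$ is injective or surjective. Its source and target have the same central charge, so it is an isomorphism. If $s,t$ are linearly independent, it follows that $H^j(t)^{-1}H^j(s)-\lambda$ is invertible for all $\lambda\in\C$. As $\End(H^j(P_n))$ is finite dimensional, this forces $H^j(P_n)=0$.
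\end{proof}

Choose $u\in K(Y)$ and $n>0$ with $\chi(u,-)=n\,\Im Z$. The universal family $\cE$ defines a line bundle $\det p_*\lHom(q^*u,\cE)$ on $\MM(v)$. The stabilizer of a polystable object $\bigoplus S_j^{\oplus n_j}$ acts on it by $\prod\det^{\chi(u,S_j)}=1$, so it descends to $M(v)$. Dividing by $n$ gives the Bayer-Macr\`i class $\ell\in\Pic(M(v))_\Q$. By \eqref{a} and Lemma \ref{pos}, every family $\cE\in\MM(v)(C)$ satisfies
\[
\ell.C=\Im Z(a(\cE))\geq0.
\]
Hence $\ell$ is nef.

\section{Projectivity of Coarse Moduli Spaces}\label{sec:proj}

In this section $Y$ may be nodal and $\sigma$ may lie on walls. Fix a nonempty set $\cS$ of stable objects of $\MM(v)$. We first construct the test objects. Consider sequences in $\cA$ of the form
\begin{equation}\label{seq}
0\to G'\to G\to S\to0,\qquad\text{non-split, with $S$ stable of phase $1$.}
\end{equation}
Any nonzero map from an object $G\in\cP(0,1)$ to such an $S$ gives one.

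\begin{Lem}\label{test}
There is a class $\cR\subset\cP(0,1)$ of semistable objects, closed under $-\otimes\omega$, such that:
\begin{enumerate}
\item in any sequence \eqref{seq} with $S\in\cS$, we have $G\in\cR$ if and only if $G'\in\cR$;
\item there is a sequence \eqref{seq} with $S\in\cS$ and $G,G'\in\cR$.
\end{enumerate}
\end{Lem}

\begin{proof}
In \eqref{seq}, $G\in\cP(0,1)$ if and only if $G'\in\cP(0,1)$. Indeed, a nonzero subobject of $G$ meeting $G'$ trivially would split the sequence. Next, suppose that $H\in\cP(0,1)$ and $\Ext^\bullet(H,S)\neq0$. By \eqref{amp} and Serre duality, $\Hom(H,S)\neq0$ or $\Ext^1(S,H\otimes\omega)\neq0$. Therefore
\begin{equation}\label{pres}
S\text{ fits into a sequence \eqref{seq} with }G=H\text{ or }G'=H\otimes\omega.
\end{equation}

Let $\cD$ be the triangulated subcategory generated by $\cP(0,1)$. It is nonzero since $\Im Z\neq0$, and $\cD^\perp={}^\perp\cD$ by Serre duality. By \eqref{pres}, every stable object lies in $\cD$ or in $\cD^\perp$, so $\Db(Y)=\cD\oplus\cD^\perp$. The derived category of a connected variety is indecomposable \cite[Example 3.2]{Bri99}. Hence $\cD^\perp=0$.

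Call $H\in\cP(0,1)$ \emph{linked} if $\Ext^\bullet(H,S)\neq0$ or $\Ext^\bullet(S,H)\neq0$ for some $S\in\cS$. We have just shown that linked objects exist. The values of $\Im Z$ are discrete, so we may let $\cR$ be the class of linked objects with least $\Im Z$. It is closed under $-\otimes\omega$ by Serre duality. A linked object has a linked Harder-Narasimhan factor, and all its factors have $\Im Z>0$. So the objects of $\cR$ are semistable.

In (a), if one of $G,G'$ lies in $\cP(0,1)$, then both do, both are linked, and $\Im Z(G)=\Im Z(G')$. This proves (a). For (b), choose $H\in\cR$ and $S\in\cS$ with $\Ext^\bullet(H,S)\neq0$, twisting $H$ by $\omega$ if necessary, and apply \eqref{pres} and (a).
\end{proof}

\begin{Prop}\label{key}
There are $E\in\cS$ and $\epsilon>0$ with the following property. Let $\cE\in\MM(v)(C)$ have general fibre in $\cS\setminus\{E\}$, and let $D\subset C$ be a nonzero effective divisor with $\cE|_{D\times Y}\cong\cO_D\boxtimes E$. Then $\ell.C\geq\epsilon\deg D$.
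\end{Prop}

\begin{proof}
Rescale $Z$ so that $Z(v)=-1$, and fix a sequence $0\to G'\to G\to E\to0$ as in Lemma \ref{test}(b). Put $d=\ell.C$ and $a=a(\cE)$. The claim is unaffected by passing to a finite cover of $C$ and by twisting $\cE$ with a line bundle on $C$. Since $\Re Z(a)\in\Q$, we may thus assume that $Z(a)=id$.

\smallskip
\emph{Step 1: $\deg D$ is bounded by a sum of three degrees.}
For $H\in\cA$ put $R_H=p_*\lHom(q^*H,\cE)$. Denote its cohomology sheaves by $R^j_H$, and the torsion of $R^1_H$ by $T_H$. Locally $R_H$ is a complex of vector bundles in degrees $\geq0$, so $R^0_H$ is locally free. As $\Hom(E,\cE_c)=0$ for general $c$, we get $R^0_E=0$. Base change to $D$ then gives
\[
\mathcal Tor_1(R^1_E,\cO_D)\cong\mathcal H^0(R_E\otimes\cO_D)\cong\cO_D,
\]
so $T_E$ has length at least $\deg D$. The triangle $R_E\to R_G\to R_{G'}$ yields an exact sequence
\[
0\to R^0_G\to W\to T_E\to T_G,
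\]
where $W\subset R^0_{G'}$ is the preimage of $T_E$. Let $W'$ be the dual of the vector bundle $R^1_G/T_G$, so that $T_G$ has length $\deg R^1_G+\deg W'$. By \eqref{amp} and \eqref{a}, $\deg R^0_G-\deg R^1_G=\chi(G,a)$. Hence
\begin{equation}\label{three}
\deg D\leq\deg W+\deg W'-\chi(G,a).
\end{equation}
Since $E$ is a fibre of $\cE$, semicontinuity gives $\rk W+\rk W'\leq h:=\hom(G,E)+\ext^1(G,E)$.

\smallskip
\emph{Step 2: the first two terms.}
By relative Serre duality, $W'$ is the lowest cohomology sheaf, in degree $0$, of $R_G^\vee[-1]\cong p_*\lHom(\cE,q^*(G\otimes\omega))[1]$. So by adjunction a line subbundle $L$ of $W$, respectively of $W'$, gives a morphism
\[
q^*G'\to\cE\otimes L^{-1},\qquad\text{respectively}\qquad \cE\otimes L\to q^*(G\otimes\omega)[1],
\]
which is nonzero on the general fibre. Let $\cK[1]$ be its cone. By Lemma \ref{test}(a) the general fibre of $\cK$ lies in $\cR$, so it is semistable of some phase $\theta\in(0,1)$. Every fibre lies in $\cP[0,1]\subset\cP(\theta-1,\theta+1)$. Thus Lemma \ref{pos} applies to $\cK$. We have $Z(a(\cK))=-\deg L\mp id$, and $z=Z(\cK_c)$ equals $Z(G)+2$, respectively $Z(G)-1$. The lemma says that $\deg L\cdot\Im z\leq\pm d\,\Re z$, whence
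\[
\deg L\leq\kappa d,\qquad\text{where }\kappa=\frac{|\Re Z(G)|+2}{\Im Z(G)}.
\]
The same holds on any cover of $C$ of degree $n$, with $nd$ in place of $d$. In other words, $\cO(1)+\kappa d\cdot[\text{fibre}]$ is nef on the bundle of lines in $W$. By Kleiman's theorem \cite[Theorem 1.4.9]{Laz}, its top self-intersection $\kappa d\rk W-\deg W$ is nonnegative. The same is true for $W'$. So $\deg W+\deg W'\leq h\kappa d$.

\smallskip
\emph{Step 3: the third term.}
The linear form $f=\chi(G,-)+\chi(G,v)\Re Z$ satisfies $f(v)=0$ and $f(a)=\chi(G,a)$. Deform $\sigma$ to $\sigma_t=(Z+itf,\cP_t)$, with $t>0$ so small that $E$ is $\sigma_t$-stable of phase $1$ and $\cP(1)\subset\cP_t(0,2)$. Lemma \ref{pos} for $\cE$ and $\sigma_t$ gives $d+t\chi(G,a)\geq0$.

\smallskip
Now \eqref{three} gives $\deg D\leq(h\kappa+t^{-1})\,d$, and $h,\kappa,t$ do not depend on the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
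Keeping $\sigma$ fixed, we show that $\ell$ is ample on $M(v)$ for all $v$ with $Z(v)\in\R_{<0}$, by induction on the discrete quantity $|Z(v)|$. By the Nakai-Moishezon criterion for proper algebraic spaces \cite[Theorem 3.11]{Kol}, it suffices to show that $\ell^k.V>0$ for every integral closed $V\subset M(v)$ of dimension $k>0$.

If $V$ contains no stable point, it lies in the image of one of the finitely many direct sum maps $M(v_1)\times M(v_2)\to M(v)$. These are proper and quasi-finite, hence finite. They pull $\ell$ back to $\ell\boxplus\ell$, which is ample by induction. So $\ell^k.V>0$.

Otherwise apply Proposition \ref{key} with $\cS$ the set of stable objects in $V$. Let $\tilde V$ be the blow-up of $V$ at $x=[E]$, with exceptional divisor $\Delta$. We claim that $\ell-\epsilon\Delta$ is nef. This is clear on curves contained in $\Delta$ or disjoint from it. Any other curve has a finite cover $C$ that lifts to $\MM(v)$. The pull-back $D\subset C$ of $\Delta$ maps to the fibre of $\MM(v)$ over $x$, which is $B\mathbb G_m$. So the family is constant on $D$, and the proposition gives $(\ell-\epsilon\Delta).C\geq0$. Kleiman's theorem, applied on a projective model of $\tilde V$, now yields
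\[
0\leq(\ell-\epsilon\Delta)^k=\ell^k.V-\epsilon^k\mult_xV.\qedhere
\]
\end{proof}

\section{Singularities and the Canonical Class}\label{sec:sing}

From now on $Y$ is unnodal. The formal deformation space of $E\in\MM(v)$ is cut out in $\Ext^1(E,E)$ by $\ext^2(E,E)=\hom(E,E\otimes\omega)$ equations \cite{Lie}. So every component of $\MM(v)$ has dimension at least $v^2$, and $\MM(v)$ is a local complete intersection if it has dimension $v^2$. It is smooth of dimension $v^2$ away from the closed locus
\[
\Sigma=\{E:\Hom(E,E\otimes\omega)\neq0\}.
\]
Let $U\subset M^s(v)$ be the image of $\mathfrak U=\MM^s(v)\setminus\Sigma$. It is smooth of dimension $v^2+1$.

\begin{Lem}\label{torsion}
We have $\omega_U^{\otimes8}\cong\cO_U$.
\end{Lem}

\begin{proof}
The universal family defines a homomorphism $\lambda\colon K(Y)\to\Pic(\mathfrak U)$ by $\lambda(N)=\det p_*\lHom(\cE,\cE\otimes q^*N)$. For $N=\cO_Y$ this complex has cohomology $\cO$ in degree $0$ and the tangent bundle of $U$ in degree $1$. So $\lambda(\cO_Y)=\omega_U$, and $\lambda(\omega)=\omega_U^{-1}$ by Serre duality. The class $y=1-[\omega]$ satisfies $y^2=2y$, and $y^3=0$ since $Y$ is a surface. Hence $4y=0$ and $\omega_U^{\otimes8}=\lambda(4y)$ is trivial on $\mathfrak U$. Finally, $\Pic(U)\to\Pic(\mathfrak U)$ is injective.
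\end{proof}

\begin{Lem}\label{fixed}
Let $E\in\Sigma$ be stable. Then $v^2$ is even, and $E\cong\pi_*F$ for a $\sigma'$-semistable $F$ with $\End(F)=\C$. The vector $w=v(F)$ satisfies:
\begin{enumerate}
\item $-2\leq w^2\leq v^2/2$, with $w^2=v^2/2$ only if $\pi^*v=2w$;
\item if $v^2>0$, then $w^2\leq v^2-2$, with equality only in case \textup{(E1)}.
\end{enumerate}
\end{Lem}

\begin{proof}
Stability gives $E\cong E\otimes\omega$, so $E\cong\pi_*F$ by \cite[Proposition 2.5]{BrM}. Thus $E$ has even rank and $v^2$ is even. The object $F$ is a summand of $\pi^*E$, and $\End(F)\subset\End(E)=\C$. So $F$ is semistable and $w^2+2=\ext^1(F,F)\geq0$.

Put $c=c_1(F)$ and $\delta=w-\iota^*w=c-\iota^*c$. From $\pi^*v=w+\iota^*w$ we get $4w^2=2v^2+\delta^2$. As $\delta$ is orthogonal to an invariant ample class, $\delta^2<0$ unless $\delta=0$. This proves (a). The inequality in (b) follows because $w^2$ and $v^2$ are even. Equality means $\delta^2=2v^2-8$, which leaves two cases.

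If $v^2=4$ and $\delta=0$, then $c$ descends to $Y$, so $w=(r,\pi^*c',s)$. Since $w^2=2$, both $r$ and $s$ are odd. Thus $w=\pi^*v'$ with $v'^2=1$, and $v=2v'$. This is (E1).

If $v^2=2$ and $\delta^2=-4$, then $\xi=\pi_*c$ satisfies $\xi^2=2c^2+2\equiv2\bmod4$. Such a class is congruent modulo $2\Num(Y)$ to one of square $-2$. To see this, write $\xi=n_1f_1+n_2f_2+x$, with $f_1,f_2$ the standard basis of the hyperbolic plane and $x\in E_8(-1)$. If $n_1$, say, is odd, take $f_1-(1+x^2/2)f_2+x$. If $n_1$ and $n_2$ are even, use that every class in $E_8/2E_8$ contains a vector of norm $0$, $2$ or $4$. Adding $\pi^*D$ to $c$ adds $2D$ to $\xi$ and leaves $\delta$ unchanged. So we may assume that $\xi^2=-2$, and then $c^2=-2$. By Riemann-Roch, $c$ or $-c$ is effective. Its image in $Y$ is an effective divisor of negative square, which is impossible.
\end{proof}

The objects $F$ of class $w$ depend on at most $w^2+2$ parameters. Hence
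\begin{equation}\label{dimfix}
\dim(\Sigma\cap\MM^s(v))\leq\max_w\,(w^2+1),
\end{equation}
where $w$ runs over the vectors arising in the lemma.

\begin{proof}[Proof of Theorem \ref{main}(b)]
We distinguish four cases.

\smallskip
\emph{Case 1: $v_0^2>0$.}
We first show that $\dim\Sigma\leq v^2-2$ and that the strictly semistable locus of $\MM(v)$ has dimension less than $v^2$. For the stable part of $\Sigma$ this follows from \eqref{dimfix} and Lemma \ref{fixed}(b), as (E1) is excluded.

Consider objects with successive Jordan-H\"older factors $S_1,\dots,S_k$ of classes $v_1,\dots,v_k\in\Z_{>0}v_0$, where $k\geq2$. Put $N=\sum_{i<j}(v_i,v_j)\geq\binom k2$. By \eqref{dimfix} and Lemma \ref{fixed}(b), $B=\prod\MM^s(v_i)$ has dimension at most $\sum v_i^2=v^2-2N$. The extensions of a fixed $S$ by a fixed $A$ form the stack $[\Ext^1(S,A)/\Hom(S,A)]$, of dimension $(v(S),v(A))+\ext^2(S,A)$. So the stack of Jordan-H\"older filtrations, which is representable over $\MM(v)$, maps to $B$ with fibres of dimension at most
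\[
N+\#\{i<j:S_i\cong S_j\otimes\omega\}\leq2N.
\]
We divide $B$ into three parts.
\begin{itemize}
\item The part where $S_i\cong S_j\otimes\omega$ for some $i\neq j$ has dimension at most $v^2-2N-(v_j^2+1)$. It contributes dimension at most $v^2-2$.
\item In the rest, the part where $S_i\cong S_i\otimes\omega$ for some $i$ has dimension at most $v^2-2N-1$, by \eqref{dimfix}. It contributes at most $v^2-N-1\leq v^2-2$.
\item The remaining part contributes at most $v^2-N$, and gives no point of $\Sigma$.
\end{itemize}
This proves both claims. Thus $\MM(v)$ is a local complete intersection of pure dimension $v^2$, smooth in codimension one, in which $\mathfrak U$ is dense. By Serre's criterion it is normal. So $M(v)$ is normal of pure dimension $v^2+1$.

In $M(v)$, the points with factors of classes $v_1,\dots,v_k$ form a set of dimension at most $\sum(v_i^2+1)$, hence of codimension at least $2N-k+1$. This is at least $2$ unless $k=2$ and $N=1$, which is (E1). So the complement of $U$ has codimension at least $2$, and Lemma \ref{torsion} gives $8K_{M(v)}\sim0$.

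\smallskip
\emph{Case 2: $v_0^2<0$.}
A stable object $S$ has $v(S)^2\geq-2$, so all stable factors have class $v_0$. Any two of them satisfy
\[
\ext^1(S,S')=v_0^2+\hom(S,S')+\hom(S',S\otimes\omega).
\]
The last two terms can both be $1$ only if $S\cong S\otimes\omega$, and then $v_0^2$ is even by Lemma \ref{fixed}. So $\Ext^1(S,S')=0$. Hence every object of $\MM(v)$ is rigid, and $M(v)$ is a finite set of reduced points.

\smallskip
\emph{Case 3: $v_0^2=0$ and $\pi^*v_0$ is primitive.}
As (E2) is excluded, $m=1$ and all objects are stable. By Lemma \ref{fixed}(a), a point of $\Sigma$ would have $w^2=-2$, which is (E3). So $M(v)=U$ and Lemma \ref{torsion} applies.

\smallskip
\emph{Case 4: $v_0^2=0$ and $\pi^*v_0=2w$.}
By Theorem \ref{K3} there is a semistable $F$ of class $w$. Then $\pi_*F$ is semistable of class $v_0$, hence stable. So $\End(F)=\C$ and $F$ moves in a two-dimensional family. As $\pi_*F$ determines $F$ up to $\iota^*$, some component $T$ of $M(v_0)$ has dimension at least $2$. The tangent spaces of $M(v_0)$ have dimension $1+\hom(E,E\otimes\omega)\leq2$. So $T$ is a smooth surface, projective by part (a), and $E\cong E\otimes\omega$ for all $E\in T$.

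Since the Mukai lattice is unimodular, some class pairs to $1$ with $v_0$. So $T$ carries a universal family, which defines a functor $\Phi\colon\Db(T)\to\Db(Y)$. Let $E\in T$, and let $S\not\cong E$ be stable of phase $1$ with class in $\Z v_0$. Then $\hom(S,E)=\ext^2(S,E)=\chi(S,E)=0$, so $\Ext^\bullet(S,E)=0$. In particular, the objects of $T$ are pairwise orthogonal. As they are also stable and $\omega$-invariant, $\Phi$ is an equivalence by \cite[Theorems 5.1 and 5.4]{Bri99}. No nonzero object is then orthogonal to all of $T$, so every such $S$ belongs to $T$.

Therefore $\Phi$ identifies $\MM(v)$ with the stack of sheaves of length $m$ on $T$, whose good moduli space is $\Sym^mT$ (\cite[Example 4.3.6]{HL}, \cite{Vac}). This variety is normal. Comparing Serre functors gives $\omega_T^{\otimes2}\cong\cO_T$. Since $T^m\to\Sym^mT$ is \'etale in codimension one, the canonical class of $\Sym^mT$ is torsion.
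\end{proof}

\section{The Exceptional Mukai Vectors}\label{sec:exc}

It remains to see that Theorem \ref{main}(b) cannot be improved. In cases (E1)--(E3) the space $M(v_0)$ is known to be nonempty \cite{YosB,NY}, and we take this for granted here.

\begin{Prop}
Let $Y$ be unnodal and $\sigma$ generic. In cases \textup{(E1)} and \textup{(E3)}, $M(v)$ is not normal. In case \textup{(E2)}, it is not both normal and $K$-trivial.
\end{Prop}

\begin{proof}
(E1) Let $S\in M(v_0)$. As $v_0^2$ is odd, $S\not\cong S\otimes\omega$, so $\End(\pi^*S)=\C$. The socle of $\pi^*S$ descends to a subobject of $S$, so $\pi^*S$ is polystable and hence stable. By Theorem \ref{K3} it moves in a four-dimensional family of stable objects $F$. Only a two-dimensional subfamily is pulled back from $M(v_0)$. For any other $F$, the object $\pi_*F$ is stable, since a subobject $S'\in M(v_0)$ would give an isomorphism $\pi^*S'\to F$. So the five-dimensional space $M^s(v)$ has six-dimensional tangent spaces along a divisor.

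(E3) By Lemma \ref{fixed}(a) and \eqref{dimfix}, $M(v_0)$ is a curve whenever $v_0^2=0$ and $\pi^*v_0$ is primitive. Take a semistable $F$ of class $w$. The tangent space of this curve at $\pi_*F$ has dimension $2$.

(E2) Let $C$, of genus $g$, be the normalization of a component of the curve $M(v_0)$. General points $S_1,\dots,S_m$ of $C$ are pairwise orthogonal, so every deformation of $\bigoplus S_j$ is a sum of deformations of the $S_j$. Hence the direct sum map $\Sym^mC\to M(v)$ is finite and birational onto a component. If $M(v)$ is normal, this component is $\Sym^mC$. Its canonical class pulls back to $K_{C^m}-\sum_{i<j}\Delta_{ij}$, where the $\Delta_{ij}$ are the diagonals. This class has degree $2g-1-m$ on a coordinate curve and $m(m+1)(g-1)$ on the small diagonal. For $m\geq2$ these are not both zero.
\end{proof}

\end{document}
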